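\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Explicit expanders and extractors by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

If $A$ and $B$ are intervals of length $n$ in $\Fp$, the polynomial $x+y$ takes fewer than $2n$ values on $A\times B$. Geometric progressions do the same for $xy$. Which polynomials take many more than $n$ values, however the two sets are chosen? Such polynomials are called \textit{expanders}; the exact definition is recalled in section \ref{s3}.

The first example, $x^2+xy$, was found by Bourgain \cite{B}. Hegyv\'ari and Hennecart \cite{HH} extended it to the infinite family $f(x)+x^kg(y)$. They use the Cauchy--Schwarz inequality to pass to incidences between points and lines, and then apply the theorem of Bourgain, Katz and Tao \cite{BKT}, which rests on the sum-product estimate. The incidence bound has since been improved, notably by Stevens and de Zeeuw \cite{SZ}. Its sharp form was recently obtained with the polynomial method by Lewko \cite{L} and independently by Miao and Xie \cite{MX}, and Le Quang-Ham \cite{Q} extended it to families of curves. A two-page proof of the bound for lines is announced in \cite{X}. We have not had access to that text, so our comparison of methods refers to \cite{L}.

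The purpose of this note is to prove the theorem of Hegyv\'ari and Hennecart directly, without any incidence or sum-product estimate. The proof solves two homogeneous linear systems with more unknowns than equations, and otherwise only counts roots of polynomials. It covers all sizes $n\asymp p^\alpha$, $0<\alpha<1$, and gives $\gg\min\{n^{5/4},(pn)^{1/2}\}$ values.

We take from Lewko the idea of interpolating with small degree in one variable, so that counting roots forces many derivatives to vanish. This idea is in the spirit of Stepanov's method, and is used with derivatives along curves in \cite{Q}. Working with pairs of values goes back to Elekes \cite{E}. Our argument differs in two ways. First, the interpolation is done on the level curves of the expander itself, so there is no Cauchy--Schwarz step and there are no incidences to count. Second, the multiplicity estimate of \cite{L} needs a squarefree reduction, Gauss's lemma, a coprimality argument and a B\'ezout-type count with multiplicities. We replace all of these by the single dimension count of section \ref{s2}.

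The proof is complete at the end of section \ref{s3}. In section \ref{s4} we show that the same dimension count also yields the other theorem of \cite{HH}, on $3$-source extractors.

\section{\bf A linear relation between derivatives}\label{s2}

Let $K$ be a field. The degree of an element of $K[y_1,y_2]$ means its total degree in $y_1,y_2$. For $\lambda\ne0$ in this ring and a finite set $B\subset K$, we have the Schwartz--Zippel bound
\begin{equation}\label{sz}
|\{b\in B^2:\lambda(b)=0\}|\le |B|\deg\lambda.
\end{equation}
Indeed, let $y_2^i$ be the highest power of $y_2$ in $\lambda$. Its coefficient vanishes for at most $\deg\lambda-i$ values of $y_1$, and every other value of $y_1$ leaves at most $i$ values of $y_2$.

A solution of a linear differential equation can vanish to high finite order only where the leading coefficient of the equation vanishes. This classical principle, familiar from the zero estimates of transcendence theory (see \cite{Sh}), is behind the next lemma. By a derivation we mean an additive map satisfying the Leibniz rule; it need not vanish on $K$.

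\begin{lemma}\label{lem}
Let $\partial$ be a derivation of $K[y_1,y_2]$ which does not increase degrees. Let $D,E,J$ be positive integers with $E\le D$ and $JE^2\ge4D^2$, and let $Q\in K[y_1,y_2]$ have degree at most $D$. Then there is a non-zero $\lambda\in K[y_1,y_2]$ of degree less than $E$ with the following property: if $Q,\partial Q,\dots,\partial^{J-1}Q$ vanish at a point $b\in K^2$ and $\lambda(b)\ne0$, then $\partial^jQ$ vanishes at $b$ for every $j\ge0$.
\end{lemma}

\begin{proof}
We look for polynomials $\lambda_j$ of degree less than $E$ such that
$$
\lambda_0Q+\lambda_1\partial Q+\dots+\lambda_{J-1}\partial^{J-1}Q=0.
$$
The left-hand side has degree less than $2D$, so this is a system of at most $2D^2+D$ linear equations over $K$, in $JE(E+1)/2\ge2D^2+2D$ unknowns. Take a non-zero solution, and let $\lambda=\lambda_h$ be its last non-zero member. For $j\ge h$, applying $\partial^{j-h}$ to the relation shows that $\lambda\,\partial^jQ$ lies in the ideal generated by the $\partial^iQ$ with $i<j$. The assertion follows by evaluation at $b$ and induction on $j$.
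\end{proof}

\section{\bf The expanding maps $f(x)+x^kg(y)$}\label{s3}

As in \cite{HH}, a polynomial $F\in\mathbb{Z}[x,y]$ \textit{induces an expander} if
$$
|F(A,B)|\ge c\,p^{\alpha+\epsilon}
$$
for all $0<\alpha<1$, all $0<L_1\le L_2$, all primes $p$ and all $A,B\subset\Fp$ with $L_1p^\alpha\le|A|,|B|\le L_2p^\alpha$. Here $\epsilon=\epsilon(\alpha)>0$, while $c=c(F,L_1,L_2)>0$ is independent of $\alpha$.

Consider $F(x,y)=f(x)+x^kg(y)$. If $g$ is constant then $|F(A,B)|\le|A|$, and this case is tacitly excluded in \cite{HH}. If $f(x)=ux^k+v$, then $F=x^k(u+g(y))+v$ is a translated product. The hypothesis of \cite{HH} that $f$ is \textit{affinely independent} of $x^k$ excludes exactly this: it says that $f$ contains a monomial $f_ex^e$ with $f_e\ne0$ and $e\notin\{0,k\}$.

\begin{thm}[{\cite[Theorem 4]{HH}}]\label{main}
Let $k\ge1$, and let $f,g$ be integer polynomials such that $f$ is affinely independent of $x^k$ and $g$ is not constant. Then $F(x,y)=f(x)+x^kg(y)$ induces an expander.
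\end{thm}

We shall obtain $\epsilon=\min\{\alpha/4,(1-\alpha)/2\}$ from the following statement.

\begin{prop}\label{core}
Let $k\ge1$, let $f\in\Fp[x]$ have a non-zero coefficient $f_e$ with $e\notin\{0,k\}$, and put $d=\max\{k,\deg f\}$. If $A\subset\Fp^\times$ and $B\subset\Fp$ both have $n\ge1$ elements, then $C=\{f(a)+a^kb:a\in A,\ b\in B\}$ satisfies
$$
|C|\ge\frac1{9d}\min\{n^{5/4},(pn)^{1/2}\}.
$$
\end{prop}

\begin{proof}
Put
$$
D=\Big\lceil\frac{8d|C|^2}{n}\Big\rceil,\qquad
E=\Big\lceil\frac n2\Big\rceil,\qquad
J=\Big\lceil\frac n{2d}\Big\rceil.
$$
Since $|C|\ge n$, we have $E\le n\le D\le9d|C|^2/n$. Suppose that the proposition fails. Then
\begin{equation}\label{small}
8dD\le\min\{n^{3/2},p\}.
\end{equation}

Let $K=\Fp(x)$ and $z_l=f(x)+x^ky_l$ for $l=1,2$. This is an affine change of variables over $K$, so $K[y_1,y_2]=K[z_1,z_2]$, with the same notion of degree. Let $\partial$ be differentiation with respect to $x$ \textit{with $z_1,z_2$ held fixed}. It does not increase degrees, and
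\begin{equation}\label{der}
\partial x=1,\qquad \partial y_l=-x^{-k}f'(x)-kx^{-1}y_l.
\end{equation}

\smallskip
\noindent\textit{Step 1: an auxiliary polynomial.}
Consider the monomials
$$
x^iy_1^uy_2^v=x^{i-k(u+v)}(z_1-f(x))^u(z_2-f(x))^v
$$
with $u+v\le D$ and $kD\le i<kD+E$. There are more than $nD^2/4\ge2dD|C|^2$ of them. Each is a polynomial in $x,z_1,z_2$ whose degree in $x$ is less than $E+dD\le2dD$. Hence some non-zero $\Fp$-linear combination $Q$ of them satisfies
\begin{equation}\label{van}
Q|_{z=c}=0\ \text{ in }\Fp[x]\qquad\text{for all }c\in C^2,
\end{equation}
because each $c$ imposes at most $2dD$ linear conditions.

\smallskip
\noindent\textit{Step 2: $J$ derivatives vanish on $B^2$.}
Let $b\in B^2$ and $0\le j<J$. Differentiating \eqref{van} shows that it also holds for $\partial^jQ$. When $x\in A$ and $y=b$ we have $z\in C^2$, so the polynomial $(\partial^jQ)|_{y=b}\in\Fp[x]$ vanishes on $A$.

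Now use the variables $x,y_1,y_2$. The exponents of $x$ in $Q$ lie in an interval of length $E-1$. By \eqref{der}, each application of $\partial$ shifts them by amounts between $-k$ and $d-k$. Thus $(\partial^jQ)|_{y=b}$ is a power of $x$ times a polynomial of degree at most $E-1+jd<n$. As it has $n$ non-zero roots, it is zero.

\smallskip
\noindent\textit{Step 3: all derivatives vanish on half of $B^2$.}
By \eqref{small} we have $JE^2\ge n^3/(8d)\ge4D^2$, so Lemma \ref{lem} applies. By \eqref{sz}, its polynomial $\lambda$ has at most $(E-1)n<n^2/2$ zeros in $B^2$. At the other points of $B^2$ every $\partial^jQ$ vanishes.

Write $Q$ in the variables $x,z_1,z_2$, and let $x^MG(z_1,z_2)$ be its leading term with respect to $x$. Then $G\in\Fp[z_1,z_2]$ is non-zero of degree at most $D$, and $\partial^MQ=M!\,G$. Since $M<2dD<p$, we have $M!\ne0$. Hence more than $n^2/2$ pairs $(b_1,b_2)\in B^2$ satisfy
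\begin{equation}\label{curve}
G\big(f(x)+b_1x^k,\ f(x)+b_2x^k\big)=0\quad\text{in }\Fp[x].
\end{equation}

\smallskip
\noindent\textit{Step 4: few pairs satisfy \eqref{curve}.}
Given such a pair with $b_1\ne b_2$, choose $\mu\in\overline{\mathbb{F}}_p$ with $\mu^k(b_2-b_1)=1$. Replacing $x$ by $\mu x$ in \eqref{curve}, we see that
$$
\rho=f(\mu x)+b_1\mu^kx^k\in\overline{\mathbb{F}}_p[x]
$$
is a root of $G(Z,Z+x^k)$, viewed as a polynomial in $Z$. This polynomial is non-zero, as $Z$ and $Z+x^k$ are algebraically independent. So there are at most $D$ possibilities for $\rho$. The coefficient of $x^e$ in $\rho$ is $f_e\mu^e$, so each $\rho$ allows at most $e\le d$ values of $\mu$. Finally, $\rho$ and $\mu$ determine $b_1$, and then $b_2=b_1+\mu^{-k}$.

Including the pairs with $b_1=b_2$, we find that at most $dD+n\le2dD\le n^{3/2}/4$ pairs satisfy \eqref{curve}. This contradicts Step 3.
\end{proof}

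\begin{proof}[Proof of Theorem \ref{main}]
Let $N=\min\{|A|,|B|\}$. Suppose first that $N\ge2$ and that $p$ divides neither $f_e$ nor the leading coefficient of $g$. Then $A\smallsetminus\{0\}$ and $g(B)$ both contain subsets of size $n=\lceil N/(2\deg g)\rceil$. Proposition \ref{core}, applied to these subsets, gives
$$
|F(A,B)|\ge c_0\min\{N^{5/4},(pN)^{1/2}\}
$$
with $c_0=c_0(F)>0$. In the remaining cases the minimum is bounded in terms of $F$, so the same inequality holds after decreasing $c_0$. Since $N\ge L_1p^\alpha$, the theorem follows with $\epsilon=\min\{\alpha/4,(1-\alpha)/2\}$ and $c=c_0\min\{L_1^{5/4},L_1^{1/2}\}$.
\end{proof}

\section{\bf The $3$-source extractors}\label{s4}

Write $\ee_r(t)=\exp(2\pi irt/p)$. The extractors of \cite{HH} come from the following estimate, stated there with an unspecified $\gamma(\alpha)>0$.

\begin{thm}[{\cite[Theorem 10]{HH}}]\label{ext}
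Let $F(x,y,z)=a(z)xy+b(z)x^2g(y)+h(y,z)$, where $a,b,g,h$ are integer polynomials, $ab\ne0$ and $\deg g\ge2$. Let $0<\alpha<1$ and $\gamma=\min\{1/3,1/\alpha-1\}$. If $A,B,C\subset\Fp$ have cardinalities between $L_1p^\alpha$ and $L_2p^\alpha$, then for all $r\in\Fp^\times$,
$$
\Big|\sum_{(x,y,z)\in A\times B\times C}\ee_r(F(x,y,z))\Big|
\ll_{F,L_1,L_2}p^{((22-\gamma/2)\alpha+1)/8}.
$$
\end{thm}

Here we do count incidences, as in \cite{B,HH}. The bound we need also follows from Lewko's theorem. Our proof uses his interpolation, with Lemma \ref{lem} in place of his multiplicity estimate.

\begin{lemma}\label{energy}
Let $p$ be odd and let $A\subset\Fp$ have $n$ elements. The number $T(A)$ of solutions in $A^6$ of
$$
x_1^i+x_2^i+x_3^i=x_4^i+x_5^i+x_6^i\qquad(i=1,2)
$$
is $O(n^{11/3}+n^5/p)$.
\end{lemma}

\begin{proof}
Fix $x_3$. The system is translation invariant, so we may translate $A$ to have $x_3=0$. Eliminating $x_6$, we find that the point $(x_1+x_2,x_1x_2)$ lies on the line $y_2=\sigma y_1+\tau$, where $\sigma=x_4+x_5$ and $\tau=x_4x_5-\sigma^2$. There are at most $n^2$ such points and $n^2$ such lines, and each arises from at most two ordered pairs. It suffices to show that they have $O(n^{8/3}+n^4/p)$ incidences.

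Let $m_0=\lceil4n^{2/3}+4n^2/p\rceil$. For an integer $m$ with $m_0\le m\le n^2$, put $D=\lfloor2n^2/m\rfloor<p$. As $m\binom{D+2}2>n^2(D+1)$, there is a non-zero $Q\in\Fp[s,y_1,y_2]$, of degree less than $m$ in $s$ and at most $D$ in $(y_1,y_2)$, such that $Q(\sigma,t,\sigma t+\tau)=0$ in $\Fp[t]$ for each of our lines. Let $K=\Fp(s)$ and $\partial=\partial/\partial y_1+s\,\partial/\partial y_2$. Then $\partial^jQ$ satisfies the same identities and has degree less than $m+j$ in $s$. If a point $b$ lies on at least $2m$ of the lines, their slopes are distinct roots of $(\partial^jQ)|_{y=b}$, which is therefore zero for $j<m$.

Apply Lemma \ref{lem} with $J=m$ and $E=\lceil2D/\sqrt m\rceil$. By \eqref{sz}, applied to the non-zero polynomial $\lambda(x_1+x_2,x_1x_2)$, at most $4Dn/\sqrt m$ of our points are zeros of $\lambda$. In the variables $y_1$ and $w=y_2-sy_1$, the derivation $\partial$ is differentiation in $y_1$. Since $D<p$, some $\partial^MQ$ is a non-zero element of $K[w]$ of degree at most $D$. As $w$ takes distinct values in $K$ at distinct points of $\Fp^2$, this derivative vanishes at no more than $D$ of them.

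Thus at most $4Dn/\sqrt m+D\le10n^3m^{-3/2}$ of our points lie on $2m$ lines or more. The number of incidences is consequently at most
$$
2m_0n^2+20\sum_{m\ge m_0}n^3m^{-3/2}\ll n^{8/3}+n^4/p,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
We use Bourgain's moment argument, as in \cite{HH}. We may assume that $p$ is large in terms of $F$. Put $n=p^\alpha$. The $O(1)$ values of $z$ with $a(z)b(z)=0$ contribute $O(n^2)$, which is acceptable. Any other $z$ contributes at most
$$
U=\sum_{y\in B}\Big|\sum_{x\in A}\ee_r\big(a(z)xy+b(z)x^2g(y)\big)\Big|.
$$
For $\xi\in\Fp^2$, let $\nu(\xi)$ count the quadruples in $A^4$ with $x_1^i+x_2^i-x_3^i-x_4^i=\xi_i$ for $i=1,2$, and put
$$
W(\xi)=\sum_{y\in B}\ee_r\big(a(z)\xi_1y+b(z)\xi_2g(y)\big).
$$
H\"older's inequality gives $U^4\le|B|^3\sum_\xi\nu(\xi)|W(\xi)|$. Two applications of the Cauchy--Schwarz inequality then give
$$
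U^8\le|B|^6|A|^4\Big(\sum_\xi\nu(\xi)^2\Big)^{1/2}\Big(\sum_\xi|W(\xi)|^4\Big)^{1/2}.
$$
By orthogonality, $\sum\nu^2$ and $T(A)$ are the averages over $\eta\in\Fp^2$ of the eighth and sixth powers of $|\sum_{x\in A}\ee_1(\eta_1x+\eta_2x^2)|$. Hence $\sum\nu^2\le|A|^2T(A)\ll n^{6-\gamma}$ by Lemma \ref{energy}. Likewise, $p^{-2}\sum|W|^4$ counts the solutions in $B^4$ of
$$
y_1-y_2=y_3-y_4,\qquad g(y_1)-g(y_2)=g(y_3)-g(y_4).
$$
There are $|B|^2$ solutions with $y_3=y_4$. Each pair $y_3\ne y_4$ gives fewer than $\deg g$ solutions, since $g(y+t)-g(y)$ has degree $\deg g-1\ge1$ in $y$ for $t\ne0$. So $\sum|W|^4\ll p^2n^2$, and $U^8\ll pn^{14-\gamma/2}$. Summing over $z\in C$ completes the proof.
\end{proof}

\section{\bf Concluding remarks}

1. In Proposition \ref{core}, the hypothesis on $f$ is used only in Step 4, and the characteristic only to ensure that $M!\ne0$. The proposition therefore holds, with the same proof, in every field of characteristic $p$. In characteristic zero it gives $|C|\ge n^{5/4}/(9d)$.

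\medskip
2. The gain here is in the proof and not in the exponents. For $n\ll p^{2/3}$, the exponent $5/4$ also follows by inserting the Cartesian product bound of \cite{SZ} in the argument of \cite{HH}. Inserting the bound of \cite{L} instead gives the stronger estimate $|C|\gg\min\{n^{4/3},p\}$. Stronger results on Bourgain's extractor can also be found in \cite{L}.

\end{document}
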